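\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\mwis}{\textsc{Max Weight Independent Set}\xspace}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\sh}{sh}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Max Independent Set is Quasi-NP-Hard, yet Solvable in Time $2^{\Ot(n^{1/3})}$, on Weakly Sparse Graphs Excluding a Planar Induced Minor}
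\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is weakly sparse if it excludes some biclique $K_{t,t}$ as a subgraph.
Bonnet and Chang recently proved that \mis is NP-hard on graphs excluding a fixed planar induced minor, and asked whether it admits a (quasi)polynomial-time algorithm when the class is also weakly sparse.
We show that it does not, unless all of NP can be solved in quasipolynomial time.
This holds for one fixed excluded grid and arbitrarily large girth.

We also show that weak sparsity does make the problem easier.
On every weakly sparse class excluding a planar induced minor, \mwis can be solved in time $2^{\Ot(n^{1/3})}$, although the treewidth can be as large as $\sqrt n$.
Under the Exponential-Time Hypothesis, no exponent below $1/2$ is possible if either weak sparsity or the planarity of the excluded graph is dropped.
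\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{induced minor} of a graph $G$ is any graph that arises from $G$ by deleting vertices and contracting edges.
A class is \emph{weakly sparse} if some biclique $K_{t,t}$ is a subgraph of none of its members.
Forbidding a planar minor bounds the treewidth~\cite{RS86}, and thus makes \mis polynomial.
Forbidding a planar \emph{induced} minor does not bound the treewidth, even in a weakly sparse class: the $n$-vertex grids of Pohoata~\cite{Pohoata} and Davies~\cite{Davies} have treewidth $\Theta(\sqrt n)$.
What survives is a bound in terms of the maximum degree.
It was first obtained by Korhonen~\cite{Korhonen}, and was made polynomial by Bonnet, Hodor, Korhonen, and Masa\v{r}\'ik.

\begin{theorem}[\cite{BHKM}]\label{thm:bhkm}
For every $t$ and every planar graph $H$, there is an integer $f$ such that every graph with no $K_{t,t}$ subgraph, no $H$ induced minor, and maximum degree at most $\Delta$, where $\Delta\geq 2$, has treewidth at most $\Delta^{f}$.
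\end{theorem}

The assumption on bicliques has since been removed by Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW}.
A main motivation for Theorem~\ref{thm:bhkm} is algorithmic.
It gives a quasipolynomial-time algorithm for \mis when $\Delta$ is polylogarithmic.
This was a step towards the question of Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} whether excluding a planar induced minor always makes the problem tractable.

Bonnet and Chang~\cite{BC} answered that question negatively: \mis is NP-hard on graphs excluding the $5\times5$ grid as an induced minor.
Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPR} then found triangle-free hard instances.
Both constructions rely on large bicliques.
In the weakly sparse setting, Bonnet and Chang proved hardness for \textsc{3-Coloring} and \textsc{Feedback Vertex Set}, and left the original problem open.

\begin{question}[\cite{BC}]\label{q:bc}
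Does \mis admit a (quasi)polynomial-time algorithm on every weakly sparse class excluding a planar induced minor?
\end{question}

In other words, can the degree bound be dropped from the algorithmic consequence of Theorem~\ref{thm:bhkm}?
We show that the answer is negative.

\begin{theorem}\label{thm:hard}
There is a planar graph $H$ such that the following holds for every $g$.
On $n$-vertex graphs of girth at least $g$ excluding $H$ as an induced minor, \mis has no quasipolynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{QP}$, and no algorithm running in time $2^{2^{o(\sqrt{\log n})}}$ unless the Exponential-Time Hypothesis (ETH) fails.
\end{theorem}

For $g\geq5$ these graphs have no $K_{2,2}$ subgraph.
The reduction also tells us where hardness starts in terms of the degree.
A question of Chudnovsky, discussed in~\cite{BHKM}, aims at a polynomial-time algorithm when $\Delta=O(\log n)$.
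This range cannot be substantially enlarged.

\begin{corollary}\label{cor:degree}
Unless the ETH fails, for every $\eta>0$, \mis has no polynomial-time algorithm on the graphs of Theorem~\ref{thm:hard} with maximum degree at most $\log^{1+\eta}n$.
\end{corollary}

One may then wonder whether weak sparsity helps at all.
The best running time known so far on these classes is $2^{O(\sqrt n)}$, by the separator theorem of Korhonen and Lokshtanov~\cite{KL}.
Because of the Pohoata--Davies grids, no treewidth bound can improve on it.
Our second result does.

\begin{theorem}\label{thm:algo}
For every $t$ and every planar graph $H$, \mwis can be solved in time $2^{\Ot(n^{1/3})}$ on $n$-vertex graphs with no $K_{t,t}$ subgraph and no $H$ induced minor.
\end{theorem}

The algorithm is deterministic, uses polynomial space, and needs to know neither $t$ nor~$H$.
Both assumptions are necessary under the ETH.
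If $H$ is not planar, the class may contain all planar graphs, which require time $2^{\Omega(\sqrt n)}$.
If bicliques are allowed, time $2^{n^{1/2-o(1)}}$ is required~\cite{BC}.

Let us describe the two proofs and the earlier ideas that they use.
For Theorem~\ref{thm:hard}, we stretch each vertex of an arbitrary graph into a long wire, in the manner of Poljak~\cite{Poljak} and Alekseev~\cite{Alekseev}.
To avoid large grids, a few vertices on one wire should dominate a cut of the other wires, as in the layered wheels of Sintiari and Trotignon~\cite{ST}.
But a dominating vertex that belongs to the independent set blocks the information carried by these wires.
The remedy is to give each wire two alternative routes.
Bonnet and Chang~\cite{BC} synchronize such routes with a biclique.
We use a gadget of large girth instead.
Many copies of this gadget in a row would create a grid, so we separate them by recursively defined \emph{resets}.
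The recursion accounts for the quasipolynomial size.

For Theorem~\ref{thm:algo}, we branch on vertices and split into connected components, as in the algorithms for $P_t$-free graphs~\cite{GL,PPR}.
The new part is the measure of progress.
A graph without a small balanced separator supports a multicommodity flow.
By Theorem~\ref{thm:bhkm}, some closed neighborhood meets a noticeable fraction of this flow; sampling arguments of this kind appear in~\cite{KL,CCEL}.
We prove that the way flows meet neighborhoods has VC-dimension $\Ot(n^{1/3})$.
A theorem of Alon, Hanneke, Holzman, and Moran~\cite{AHHM} and the halving argument from online learning~\cite{Littlestone} then show that selecting $\Ot(n^{1/3})$ vertices destroys every flow.

Our two bounds do not match.
In particular, we do not prove NP-hardness under polynomial-time reductions.

\begin{question}
Is \mis NP-hard on some weakly sparse class excluding a planar induced minor? Or can it be solved in time $2^{n^{o(1)}}$ on all of them?
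\end{question}

The latter is known when a biclique is also excluded as an \emph{induced minor}, since the treewidth is then $n^{o(1)}$~\cite{CCFL}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]$ for $\{1,\ldots,k\}$.
Logarithms are in base 2, and $\Ot$ hides a factor $\log^{O(1)}n$.
The class QP consists of the problems solvable in quasipolynomial time, that is, in time $2^{\log^{O(1)}n}$.
The ETH implies that \mis has no $2^{o(k)}$-time algorithm on $k$-vertex graphs~\cite{IPZ}.

Graphs are finite and simple.
We use $\alpha(G)$ for the independence number of $G$, $\tw(G)$ for its treewidth, and $N[X]$ for the closed neighborhood of a vertex or vertex set $X$.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
A \emph{balanced separator} of $G$ is a set $S$ such that every component of $G-S$ has at most $|V(G)|/2$ vertices.
If every induced subgraph of $G$ has a balanced separator of size at most $p$, then $\tw(G)=O(p)$~\cite{DN}.

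For every $w$, there is a grid $H$ such that every graph with an $H$ induced minor has an induced subgraph of maximum degree at most 4 and treewidth at least $w$.
Indeed, one finds a subdivision of a large wall or the line graph of such a subdivision~\cite{AAKST}.
The last two facts give the following.

\begin{lemma}\label{lem:nogrid}
For every $p$, there is a grid $H$ with the following property.
If every induced subgraph $Y$ of a graph $G$ has a set $X\subseteq V(Y)$ of size at most $p$ such that $N_Y[X]$ is a balanced separator of $Y$, then $G$ excludes $H$ as an induced minor.
\end{lemma}

We also use a standard folding rule.

\begin{lemma}\label{lem:fold}
Let $u,v$ be non-adjacent vertices joined by a path of length $2g$ whose internal vertices have degree 2.
Deleting the internal vertices and identifying $u$ with $v$ decreases the independence number by exactly $g$.
\end{lemma}
\begin{proof}
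The interior of the path can hold $g$ vertices of an independent set that avoids $u$ and $v$, and $g-1$ vertices of one that does not.
So some maximum independent set contains both or neither of $u,v$.
The whole path contributes $g+1$ vertices in the first case, and $g$ in the second.
\end{proof}

Finally, we need the following consequence of a theorem of K\"uhn and Osthus.

\begin{theorem}[\cite{KO}]\label{thm:ko}
For every $t$ and $H$, there is an integer $d$ such that the vertices of every graph with no $K_{t,t}$ subgraph and no $H$ induced minor can be ordered so that each has at most $d$ later neighbors.
\end{theorem}

\section{Wires, gates, and resets}\label{sec:construction}

Fix $g\geq2$ and a graph $F$ with vertex set $[k]$ and edges $e_1,\ldots,e_m$.
We call the elements of $[k]$ \emph{wires}.
Our construction follows a word whose letters, called \emph{stages}, are of two kinds.
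\begin{itemize}
\item A \emph{test} is an edge of $F$ or the blank symbol $\bot$. It involves every wire.
\item A \emph{gate} is a pair $(a,B)$ with $B\subseteq[k]$ and $a\in[k]\setminus B$. It involves the wires of $B\cup\{a\}$, and $a$ is its \emph{owner}.
\end{itemize}
Different occurrences of the same letter count as different stages.

Let $U=\{u_1<\cdots<u_\ell\}$ be a set of wires.
Set $U_i:=\{u_1,\ldots,u_i\}$ and $\gamma_i:=(u_i,U_{i-1})$.
The \emph{reset} on $U$ is the word
\[
\rho(U):=\gamma_1\,\delta(U_1)\,\gamma_2\,\delta(U_2)\cdots\gamma_{\ell-1}\,\delta(U_{\ell-1})\;\gamma_\ell\;\delta(U_{\ell-1})\,\gamma_{\ell-1}\cdots\delta(U_2)\,\gamma_2\,\delta(U_1)\,\gamma_1.
\]
Here $\delta(W):=\rho(W')\,\rho(W\setminus W')$ is the \emph{double reset} on $W$, where $W'$ consists of the $\lceil|W|/2\rceil$ smallest wires of $W$.
The word $\rho(\emptyset)$ is empty, and $\rho(U)=\gamma_1$ if $\ell=1$.
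The full word is
\[
\omega:=\bot\,\delta([k])\,e_1\,\delta([k])\,e_2\cdots e_m\,\delta([k])\,\bot.
\]
A reset on $\ell$ wires consists of fewer than $2\ell$ gates and fewer than $4\ell$ resets on at most $\ell/2$ wires each.
Hence $\omega$ has length $2^{O(\log^2k)}$.

We now build a graph in three steps.
A \emph{link} is a path of length $2g$ with new internal vertices.

\medskip\noindent\textbf{Step 1.}
For every wire $w$, create a vertex $w_\sigma$ for each stage $\sigma$ involving $w$, and join consecutive such vertices by links.
Each wire is now a path, which we orient along $\omega$.
For each test $\sigma=uv$, add the edge $u_\sigma v_\sigma$.
Call the result $G_1$.

\medskip\noindent\textbf{Step 2.}
Do the following for every gate $\sigma=(a,B)$.
Let $x:=a_\sigma$, and let $y$ be the vertex following $x$ on wire $a$.
For each $b\in B$, replace $b_\sigma$ by two vertices $b^0,b^1$, both adjacent to the two neighbors of $b_\sigma$.
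Make $\{y\}\cup\{b^0:b\in B\}$ complete to $\{x\}\cup\{b^1:b\in B\}$.
Call the result $G_2$.

\medskip\noindent\textbf{Step 3.}
Do the following for every gate $(a,B)$, say with $B=\{b_1<\cdots<b_j\}$.
For each $b\in B$, replace $b^0$ and $b^1$ by the sequences of copies
\begin{align*}
b^0&:\quad \bullet,\ p_b,\ q_{b_1}^{b},\ \ldots,\ q_{b_j}^{b},\ \bullet,\\
b^1&:\quad \bullet,\ p_{b_1}^{b},\ \ldots,\ p_{b_j}^{b},\ q_b,\ \bullet,
\end{align*}
where each $\bullet$ is an unnamed copy and consecutive copies are joined by links.
These two paths are the \emph{strands} $b^0$ and $b^1$.
The first vertex of each strand is adjacent to the predecessor of $b_\sigma$, and the last one to its successor.
The edges of the biclique of Step 2, other than $xy$, are replaced by
\[
x\,p_b,\qquad y\,q_b,\qquad p_c\,p_c^{b},\qquad q_c\,q_c^{b}\qquad\text{for all } b,c\in B.
\]
We call $p_c^b$ the \emph{foot} of $p_c$ on wire $b$, and $q_c^b$ the foot of $q_c$.
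The resulting graph is $G$.

\begin{lemma}\label{lem:reduction}
The graph $G$ has $g\cdot2^{O(\log^2k)}$ vertices, maximum degree at most $k+2$, and girth at least $g$.
Moreover, $\alpha(G)=\alpha(F)+g\lambda$, where $\lambda$ is the number of links created in Steps 1 and 3.
\end{lemma}
\begin{proof}
Each stage contributes $O(gk^2)$ vertices, and the degree bound is immediate.

Folding the links of $G_1$ as in Lemma~\ref{lem:fold} gives $F$, and folding the links of Step 3 in $G$ gives $G_2$.
So the formula follows once we show that $\alpha(G_2)=\alpha(G_1)$.
Since $b^0b^1$ is an edge, every independent set of $G_2$ projects to an independent set of $G_1$ of the same size.
Conversely, let $I$ be independent in $G_1$.
In each gate, $I$ contains at most one of $x,y$.
Replace each $b_\sigma\in I$ with $b\in B$ by $b^1$ if $x\in I$, and by $b^0$ otherwise.
The result is independent in $G_2$.

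For the girth, call \emph{special} the edges of the tests, the edges $xy$, and the edges displayed in Step~3.
They form a forest.
A cycle without special edges contains a whole strand.
Any other cycle contains a path of non-special edges between two distinct vertices incident to special edges.
Such a path has length at least $2g-1\geq g$.
\end{proof}

\section{Dominated separators}\label{sec:separators}

We show that $G$ satisfies the hypothesis of Lemma~\ref{lem:nogrid} with an absolute constant.
Fix an induced subgraph $Y$ of $G$.
A set of edges of $Y$ is \emph{$p$-covered} if there is a set $X\subseteq V(Y)$ of size at most $p$ such that each of these edges has an endpoint in $N[X]$.
A set $Z\subseteq V(G)$ is \emph{$p$-fenced} if the edges of $Y$ with exactly one endpoint in $Z$ are $p$-covered.

We partition $V(G)$ into sets $V_\sigma$, one for each stage.
The set $V_\sigma$ contains the vertices $w_\sigma$, or the strands replacing them.
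For each link of Step 1, the first $g$ internal vertices go to the earlier stage and the other $g-1$ to the later one.
Thus the only edges between different stages are the \emph{wire edges}: one for each wire and each two consecutive stages involving it.

For a factor $\varphi$ of $\omega$, let $V_\varphi$ be the union of the sets $V_\sigma$ over its stages.
Each wire involved in $\varphi$ has a first vertex in $V_\varphi$, its \emph{entry}, and a last one, its \emph{exit}.
A \emph{$p$-split} of $\varphi$ is a partition $(L,R)$ of $V_\varphi$ such that all entries are in $L$, all exits are in $R$, and the edges of $Y$ between $L$ and $R$ are $p$-covered.

A gate is \emph{active} if $Y$ contains at least one of its edges $xy$, $xp_b$, $yq_b$.

\begin{lemma}\label{lem:gate}
Every active gate has a $2$-split.
\end{lemma}
\begin{proof}
Let $X$ consist of the endpoints of an edge witnessing that the gate $(a,B)$ is active.
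Then $x,y\in N[X]$.
Put in $L$ wire $a$ up to $x$, the part of each wire of $B$ that precedes its strands, and the following initial segments of the strands.
\begin{itemize}
\item If $X=\{x,y\}$, take each $b^0$ up to $p_b$ and each $b^1$ up to $q_b$.
All the vertices $p_b$ and $q_b$ are in $N[X]$.
\item If $X=\{x,p_c\}$, take each $b^0$ up to $p_b$ and each $b^1$ up to $p_c^b$.
All the vertices $p_b$ are in $N[X]$, while all the vertices $q_b$ and their feet are outside $L$.
\item If $X=\{y,q_c\}$, take each $b^0$ up to $q_c^b$ and each $b^1$ up to $q_b$.
All the vertices $q_b$ are in $N[X]$, while all the vertices $p_b$ and their feet are inside $L$.
\end{itemize}
In each case every strand is cut at a vertex of $N[X]$, and every special edge leaving $L$ has an endpoint in $N[X]$.
\end{proof}

The proof of the next lemma uses no induction.
This is why our constants do not grow with the depth of the recursion.

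\begin{lemma}\label{lem:reset}
Every reset has a $2$-split, and every double reset has a $4$-split.
\end{lemma}
\begin{proof}
Consider $\rho(U)$, and let $\gamma_1,\ldots,\gamma_\ell$ refer to the first $\ell$ gates displayed in its definition.
The entry of wire $u_j$ lies in $\gamma_j$.
Let $i$ be the largest index such that $\gamma_i$ is active, with $i=0$ if there is none.

If $i\geq1$, put in $L$ all the stages of $\rho(U)$ before $\gamma_i$, and the left side of the split of $\gamma_i$ given by Lemma~\ref{lem:gate}.
For every $j>i$, add to $L$ the part of wire $u_j$ in $\gamma_j$ up to its vertex $x$.
Let $R$ be the rest of $V_{\rho(U)}$.
All entries are in $L$ and all exits are in $R$.

Every wire involved in a stage before $\gamma_i$ is also involved in $\gamma_i$, so no wire edge joins $L$ to $R$.
For $j>i$, no edge of $Y$ joins $L$ to $R$ inside $\gamma_j$, because $\gamma_j$ is not active.
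Hence all the edges of $Y$ between $L$ and $R$ lie inside $\gamma_i$, and they are $2$-covered.

The two resets forming a double reset involve disjoint sets of wires, so their splits can be combined.
\end{proof}

Fix a $4$-split $(L(\delta),R(\delta))$ of every double reset $\delta$.
A \emph{chain} is the word $\omega$ or one of the nonempty resets occurring in its recursive definition.
Every chain has the form $\sigma_1\delta_1\sigma_2\cdots\delta_{r-1}\sigma_r$, with stages $\sigma_i$ and double resets $\delta_i$.
Its \emph{cells} are the sets
\[
C_i:=R(\delta_{i-1})\cup V_{\sigma_i}\cup L(\delta_i)\qquad(i\in[r]),
\]
where undefined terms are omitted.
They partition the vertices of the chain.

\begin{lemma}\label{lem:cells}
In every chain, the edges of $Y$ between $C_1\cup\cdots\cup C_i$ and $C_{i+1}\cup\cdots\cup C_r$ are $4$-covered.
Every cell is $10$-fenced.
\end{lemma}
\begin{proof}
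Every wire of $\delta_i$ is involved in both $\sigma_i$ and $\sigma_{i+1}$.
A wire of $\sigma_i$ that is not involved in $\delta_i$ has no later stage in the chain.
So every edge between distinct cells joins $L(\delta_i)$ to $R(\delta_i)$ for some $i$, which gives the first statement.
No edge leaves the chain $\omega$.
In a reset, an edge from $C_i$ to the outside of the chain is a wire edge of the owner of $\sigma_i$, and there are at most two of those.
Thus $C_i$ is $(4+4+2)$-fenced.
\end{proof}

\begin{lemma}\label{lem:dominated}
There is a set $X\subseteq V(Y)$ of size at most $212$ such that $N_Y[X]$ is a balanced separator of $Y$.
\end{lemma}
\begin{proof}
Suppose not.
Call a set \emph{big} if it contains more than half of the vertices of $Y$.
We repeatedly use the following fact.
\begin{itemize}
\item[$(\ast)$] If $Z_1,\ldots,Z_r$ are disjoint, their union is big, and each $Z_1\cup\cdots\cup Z_i$ is $106$-fenced, then some $Z_i$ is big.
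\end{itemize}
To see this, let $A_i:=Z_1\cup\cdots\cup Z_i$, and take the least $i$ such that $A_i$ is big.
Let $X$ be a set of at most $212$ vertices that fences both $A_{i-1}$ and $A_i$.
By assumption $Y-N_Y[X]$ has a big component $K$.
Each of $A_{i-1},A_i$ either contains $K$ or is disjoint from it.
As $A_i$ is big and $A_{i-1}$ is not, $K\subseteq Z_i$.

By $(\ast)$ and Lemma~\ref{lem:cells}, some cell of $\omega$ is big.
Choose a big cell $C=R(\delta)\cup V_\sigma\cup L(\delta')$ whose chain is as deep as possible in the recursion; $\delta$ or $\delta'$ may be absent.
The double resets $\delta,\delta'$ consist of at most four resets, which we call \emph{adjacent}.
No cell of an adjacent reset is big.

We label the vertices of $C$ by wires.
In an adjacent reset $\rho(U)$ with cells $D_1,\ldots,D_{2\ell-1}$, the vertices of $D_i$ and $D_{2\ell-i}$ get the label $u_i$.
In $V_\sigma$, each vertex is labeled by the wire on which it lies, with the following exception when $\sigma$ is a gate $(a,B)$.
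Let $c_1<\cdots<c_h$ be the wires $c\in B$ with $p_c\in V(Y)$.
On every strand $b^1$, the foot of $p_{c_j}$ gets the label $c_j$, and so do the vertices strictly between the feet of $p_{c_j}$ and $p_{c_{j+1}}$ when $j<h$.
We relabel the strands $b^0$ in the same way, using the vertices $q_c$ of $Y$.

Fix a wire $w$.
Call an edge of $Y$ inside $C$ \emph{crossing} if exactly one of its endpoints has a label at most $w$.
\begin{itemize}
\item In $\sigma$ and in each adjacent reset, the entry and the exit of a wire are labeled by that wire.
So no wire edge between $\sigma$ and an adjacent reset is crossing.
\item By Lemma~\ref{lem:cells}, the crossing edges inside one adjacent reset are $8$-covered.
\item The crossing edges inside $V_\sigma$ are $8$-covered.
This is clear for a test, which has at most one.
In a gate, an edge of $Y$ from $p_c$ or $q_c$ to one of its feet is never crossing.
A crossing edge on a strand $b^1$ is incident to a foot of $p_{c_1}$, of $p_{c_h}$, or of $p_{c_{j+1}}$ for the unique $j$, if any, with $c_j\leq w<c_{j+1}$.
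So three vertices cover the crossing edges of all the strands $b^1$, and likewise three cover those of the strands $b^0$.
The remaining crossing edges are incident to $x$ or $y$.
\end{itemize}
Hence the vertices of $C$ with label at most $w$ form a set that is $(10+4\cdot8+8)$-fenced, that is, $50$-fenced.
By $(\ast)$ there is a wire $w$ such that the set $C^w$ of vertices of $C$ with label $w$ is big.
This set is $100$-fenced.

Split $C^w$ into its parts in $\delta$, in $\sigma$, and in $\delta'$.
The only edges between these parts are at most two wire edges of $w$.
So every union of parts is $102$-fenced, and by $(\ast)$ one part $Z$ is big.

If $Z$ lies in $\delta$ or $\delta'$, it lies in a single adjacent reset, the one involving $w$.
Let $D_1,D_2,\ldots$ be the cells of that reset.
The sets $Z\cap(D_1\cup\cdots\cup D_i)$ are $106$-fenced by Lemma~\ref{lem:cells}.
Then some $D_i$ is big by $(\ast)$, contrary to the choice of $C$.

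Thus $Z\subseteq V_\sigma$.
If $\sigma$ is a test or $w$ is its owner, $G[Z]$ is a path.
Otherwise, every special edge of $G[Z]$ is incident to $p_w$ or $q_w$, and every cycle of $G[V_\sigma]$ without special edges contains a vertex $p_b$, whose label is $b$.
So in all cases, deleting at most two vertices turns $Y[Z\cap V(Y)]$ into a forest.
Deleting one more leaves no big component in it.
Let $X$ consist of these at most three vertices and of at most $102$ vertices fencing $Z$.
Each component of $Y-N_Y[X]$ is contained in $Z$ or disjoint from $Z$, and in neither case is it big.
This is a contradiction.
\end{proof}

We are ready to prove the first main result.

\begin{reptheorem}{thm:hard}
There is a planar graph $H$ such that the following holds for every $g$.
On $n$-vertex graphs of girth at least $g$ excluding $H$ as an induced minor, \mis has no quasipolynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{QP}$, and no algorithm running in time $2^{2^{o(\sqrt{\log n})}}$ unless the ETH fails.
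\end{reptheorem}
\begin{proof}
Let $H$ be the grid given by Lemma~\ref{lem:nogrid} for $p=212$.
We may assume that $g\geq 2$.
Given a $k$-vertex graph $F$, we build $G$ in time $2^{O(\log^2k)}$.
By Lemmas~\ref{lem:reduction} and~\ref{lem:dominated}, $G$ has girth at least $g$ and excludes $H$ as an induced minor, and $\alpha(G)$ determines $\alpha(F)$.
As $\log|V(G)|=O(\log^2k)$, an algorithm of the first kind would compute $\alpha(F)$ in time quasipolynomial in $k$.
An algorithm of the second kind would do so in time $2^{k^{o(1)}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
For large $k$, add isolated vertices to $G$ until it has $n=2^{\lceil(k+2)^{1/(1+\eta)}\rceil}$ vertices.
The graph stays in the class, since $H$ is connected.
Its maximum degree is at most $k+2\leq\log^{1+\eta}n$, and $n^{O(1)}=2^{o(k)}$.
\end{proof}

\section{Branching depth}\label{sec:branching}

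We turn to Theorem~\ref{thm:algo}.
The \emph{branching depth} $\bd(G)$ is $0$ if $G$ has no vertex, and is the maximum over the components of $G$ if $G$ is disconnected.
Otherwise,
\[
\bd(G):=\min_{v\in V(G)}\max\bigl\{\bd(G-v),\ 1+\bd(G-N[v])\bigr\}.
\]
So discarding a vertex is free, and selecting it costs one unit.

\begin{lemma}\label{lem:monotone}
If $G'$ is an induced subgraph of $G$, then $\bd(G')\leq\bd(G)$.
For every vertex $v$ of $G$,
\[
\bd(G)\leq\max\{\bd(G-v),\,1+\bd(G-N[v])\}\leq1+\bd(G-v).
\]
\end{lemma}
\begin{proof}
We prove the first statement by induction on $|V(G)|$.
We may assume that $G'$ and $G$ are connected and nonempty.
Let $v$ attain the minimum for $G$.
If $v\notin V(G')$, then $G'$ is an induced subgraph of $G-v$.
Otherwise $G'-v$ and $G'-N[v]$ are induced subgraphs of $G-v$ and $G-N[v]$, respectively.
In both cases the induction hypothesis applies.
The second statement follows from the first and from the definition, applied to the component of $v$.
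\end{proof}

A good branching strategy can be found by brute force, just as Ehrenfeucht and Haussler~\cite{EH} find decision trees of small rank.
It will therefore be enough to prove that one exists.

\begin{lemma}\label{lem:brute}
\mwis can be solved in time $n^{O(\bd(G))}$ and polynomial space on $n$-vertex graphs $G$.
\end{lemma}
\begin{proof}
We define a procedure $A(G,j)$ that either returns the optimum weight or fails.
If $G$ has no vertex, it returns $0$.
Otherwise, it fails if $j=0$.
If $G$ is disconnected, it sums the values $A(K,j)$ over the components $K$, and fails if one of these calls does.
If $G$ is connected, it calls $A(G-N[v],j-1)$ for every vertex $v$, and fails if all these calls do.
If the call for some $v$ succeeds, it fixes one such $v$ and calls $A(G-v,j)$.
It fails if this last call does, and otherwise returns the better of selecting and discarding~$v$.

By induction and Lemma~\ref{lem:monotone}, $A(G,j)$ succeeds whenever $\bd(G)\leq j$.
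A call with parameter $j$ leads to at most $n$ calls on connected graphs with the same parameter, and each of them makes at most $n$ calls with parameter $j-1$.
So it takes time $n^{O(j)}$.
We try $j=1,2,\ldots$ until the procedure succeeds.
\end{proof}

\section{Flows and heavy vertices}\label{sec:flows}

From now on, $t$ and the planar graph $H$ are fixed, and hidden constants may depend on them.
Let $G$ be an $n$-vertex graph with no $K_{t,t}$ subgraph and no $H$ induced minor, where $n$ is sufficiently large.
Order $V(G)$ as in Theorem~\ref{thm:ko}, so that every vertex has at most $d$ later neighbors.
Set $k:=n^{1/3}$.

A \emph{flow} is a probability distribution on the induced paths of $G$, each with a designated first and last vertex, such that
\begin{itemize}
\item every vertex lies on the random path with probability at most $1/k$, and
\item for all $u,v\in V(G)$, the random path goes from $u$ to $v$ with probability at most $4/n^2$.
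\end{itemize}
One-vertex paths are allowed.
A set $U\subseteq V(G)$ \emph{supports} a flow if it contains all its paths of positive probability.
Note that a convex combination of flows supported by $U$ is again such a flow.

We use the vertex version of the Leighton--Rao theorem.

\begin{theorem}[\cite{LR}; see also \cite{FHL}]\label{thm:lr}
There is a constant $c_0$ such that, for every graph $J$ on $\nu\geq2$ vertices and every $\gamma>0$, one of the following holds.
\begin{itemize}
\item One can simultaneously route one unit between each ordered pair of vertices, fractionally along paths, so that every vertex carries at most $\gamma$ units.
\item There is a partition $(A,S,B)$ of $V(J)$, with $A\cup S$ and $B\cup S$ nonempty and no edge between $A$ and $B$, such that $|S|\leq c_0\,|A\cup S|\,|B\cup S|\,(\log\nu)/\gamma$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:noflow}
If $U$ supports no flow, there is a set $S^*\subseteq U$ of size $O(k\log n)$ such that every component of $G[U\setminus S^*]$ has at most $n/2$ vertices.
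\end{lemma}
\begin{proof}
Start with $U':=U$.
While $|U'|>n/2$, apply Theorem~\ref{thm:lr} to $G[U']$ with $\gamma:=n^2/(4k)$.
The first outcome is impossible: dividing the routing by $|U'|^2$ and shortening its paths to induced ones would give a flow.
So we get a partition $(A,S,B)$, say with $|A|\leq|B|$, such that $|S|\leq4c_0k\log n\cdot|A\cup S|/n$.
Add $S$ to $S^*$ and continue with $U':=B$.
The successive sets $A\cup S$ are disjoint, so $|S^*|\leq4c_0k\log n$.
Every component of $G[U\setminus S^*]$ lies in one of the sets $A$ or in the final set $U'$.
\end{proof}

The next lemma is the only place where the planarity of $H$ is used.

\begin{lemma}\label{lem:heavy}
There is a number $\varepsilon=1/\log^{O(1)}n$ such that, for every set $U$ and every flow $\pi$ supported by $U$, there is a vertex $x\in U$ whose closed neighborhood meets the random path of $\pi$ with probability at least $\varepsilon$.
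\end{lemma}
\begin{proof}
There is a constant $D$ such that, for every large even $r$, some $D$-regular graph $J$ on $[r]$ has all its nontrivial eigenvalues at most $D/100$ in absolute value~\cite{Friedman}.
Let $h:=2D\lceil2\log n\rceil$, and let $f$ be as in Theorem~\ref{thm:bhkm}.
Let $r$ be the least even integer with
\begin{equation}\label{eq:r}
r>4000\,h\,\bigl((2h+d)^f+1\bigr),
\end{equation}
and set $\varepsilon:=1/r$.

We first note that every spanning subgraph $J'$ of $J$ with at least $|E(J)|/8=Dr/16$ edges satisfies $\tw(J')+1\geq r/2000$.
Indeed, removing at most $100(\tw(J')+1)$ vertices from $J'$ leaves components with at most $r/100$ vertices.
By the expander mixing lemma, each such component $K$ spans at most $D|K|/100$ edges.
Thus $Dr/16\leq Dr/100+100D(\tw(J')+1)$.

Suppose that the lemma fails for $U$ and $\pi$.
Draw $z_1,\ldots,z_r\in V(G)$ uniformly and independently.
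Then, independently for each edge $ij$ of $J$ with $i<j$, try to draw a path $P_{ij}$ as follows.
Each path $P$ from $z_i$ to $z_j$ is chosen with probability $n^2\pi(P)/4$, and with the remaining probability the edge $ij$ gets no path.
Before conditioning on $z_i$ and $z_j$, we have $\Pr[P_{ij}=P]=\pi(P)/4$ for every $P$.
Let $J'$ consist of the edges that get a path.
Its expected number of edges is $|E(J)|/4$, so with probability at least $1/7$ it has at least $|E(J)|/8$ edges.

Partition $E(J)$ into $2D$ matchings.
The paths drawn for one matching are independent.
For a fixed $x\in U$, the probability that at least $q:=\lceil2\log n\rceil$ of them meet $N[x]$ is at most $(r\varepsilon/8)^q\leq n^{-2}$.
As $2D/n<1/7$, we can fix an outcome in which $\tw(J')+1\geq r/2000$ and, for every $x\in U$, at most $h$ of the paths $P_{ij}$ meet $N[x]$.

A vertex may still have many neighbors on one path, so we reroute.
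Process the vertices from last to first, skipping those that lie on no current path.
When processing $v$, consider each current path that contains at least three earlier neighbors of $v$.
Replace its portion between the first and the last of these neighbors by $v$, and extract from the resulting walk a path with the same ends.

The union of the paths never grows.
Before $v$ is processed, only vertices later than $v$ have been added to paths.
So at that moment, at most $h$ paths contain $v$ or an earlier neighbor of $v$.
Afterwards $v$ lies on at most $h$ paths and has at most $2h$ earlier neighbors in the union, and this remains true.
Hence the final union $Y$ induces a graph of maximum degree at most $2h+d$, in which every vertex lies on at most $h$ paths.

By Theorem~\ref{thm:bhkm}, $G[Y]$ has a tree-decomposition of width at most $(2h+d)^f$.
Replace each bag by the set of endpoints of the edges $ij$ whose path meets the bag.
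All the paths of the edges at $i$ contain $z_i$, so this gives a tree-decomposition of $J'$ without its isolated vertices.
Therefore $r/2000\leq2h((2h+d)^f+1)$, which contradicts~\eqref{eq:r}.
\end{proof}

\section{Shattered sets}\label{sec:vc}

Let $\varepsilon$ be as in Lemma~\ref{lem:heavy}.
A flow is \emph{heavy at} a vertex $x$ if its random path meets $N[x]$ with probability at least $\varepsilon/2$.
It \emph{avoids} $x$ if this probability is zero.
A set $\Pi$ of flows \emph{shatters} $X\subseteq V(G)$ if, for every $S\subseteq X$, some flow in $\Pi$ is heavy at every vertex of $S$ and avoids every vertex of $X\setminus S$.

\begin{lemma}\label{lem:vc}
Every set shattered by the set of all flows has size $\Ot(n^{1/3})$.
\end{lemma}
\begin{proof}
Let $X$ be shattered and nonempty.
Subsets of $X$ are shattered and $G$ is $(d+1)$-colorable, so we may assume that $X$ is independent.
Let $c$ be a positive integer such that every $H$-minor-free graph has at most $c$ times as many edges as vertices~\cite{Mader}.
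Set
\[
q:=12\cdot4^dc\qquad\text{and}\qquad s:=\lceil2^{q+2}(q+3)(\ln n)/\varepsilon\rceil.
\]
Independently for each $i\in[s]$, draw a uniformly random set $S_i\subseteq X$, and then a path $P_i$ from a fixed flow witnessing $S_i$.
Each vertex lies on $P_i$ with probability at most $1/k$.

A \emph{conflict} is a pair $(i,v)$ such that $v\in V(P_i)\cap N[V(P_j)]$ for some $j\neq i$.
Let $X'$ be the set of vertices $x\in X$ such that neither $x$ nor any later neighbor of $x$ lies on one of the paths.
We claim that each of the following holds with probability at least $3/4$.
\begin{enumerate}
\item[(a)] For every $x\in X$ and every $Z\subseteq X\setminus\{x\}$ with $|Z|\leq q$, some $P_i$ meets $N[x]$ and misses $N[Z]$.
\item[(b)] The number $b$ of conflicts is at most $4s^2(2d+1)n/k^2$.
\item[(c)] $|X'|\geq|X|/2$.
\end{enumerate}
For (a), a given path works for a given pair $(x,Z)$ with probability at least $2^{-q-1}\varepsilon/2$.
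So each of the at most $n(n+1)^q$ pairs fails with probability at most $n^{-q-3}$.
For (b), the expected number of conflicts is at most $s^2\sum_v|N[v]|/k^2\leq s^2(2d+1)n/k^2$.
For (c), the expected size of $X\setminus X'$ is at most $s(d+1)|X|/k\leq|X|/8$.
Markov's inequality applies in both cases.
Fix an outcome satisfying (a), (b), and (c).

No vertex of $X'$ lies on a path.
If a path vertex $v$ has a neighbor in $X'$, that neighbor is later than $v$.
So $v$ has at most $d$ neighbors in $X'$.
For every conflict $(i,v)$, delete $v$ from $P_i$.
This leaves at most $b+s$ pairwise anticomplete induced paths, which we call \emph{pieces}.

On a piece, let $v_1,\ldots,v_\ell$ be the vertices with a neighbor in $X'$, in their order along the piece.
For $j<\ell$, the \emph{connector of index $j$} is the subpath from $v_j$ to $v_{j+1}$.
The connector of index $\ell$ is the single vertex $v_\ell$.
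A connector has at most $2d$ neighbors in $X'$, and two distinct connectors whose indices agree modulo 3 are anticomplete.
Let $\Gamma$ be the graph on $X'$ in which two vertices are adjacent if some connector is adjacent to both.

We show that $\Gamma$ is sparse.
Choose a witnessing connector for each edge of $\Gamma$.
Keep each vertex of $X'$ independently with probability $1/2$, and draw a uniformly random residue modulo~3.
An edge $xy$ \emph{survives} if the index of its connector has that residue and the kept neighbors of this connector are exactly $x$ and $y$.
This happens with probability at least $4^{-d}/3$.
Let $\Gamma'$ consist of the kept vertices and the surviving edges.
Distinct surviving edges have distinct connectors.
Contracting these connectors shows that the 1-subdivision of $\Gamma'$ is an induced minor of $G$.
Every minor of $\Gamma'$ is an induced minor of this subdivision, so $\Gamma'$ is $H$-minor-free and has at most $c|X'|$ edges.
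Taking expectations, we get
\[
|E(\Gamma)|\leq3\cdot4^dc\,|X'|=q|X'|/4.
\]
In particular, at least half of the vertices of $\Gamma$ have degree at most $q$.

We now show that there are few such vertices.
Let $x$ be one of them.
By (a), some $P_i$ contains a neighbor $v$ of $x$, and no neighbor of any vertex of $N_\Gamma(x)$.
Suppose that $v$ lies on a piece of $P_i$ that has a neighbor in $X'\setminus\{x\}$.
Walk along the piece from $v$ to a nearest vertex adjacent to some $y\in X'\setminus\{x\}$.
Either that vertex is $v$ itself, or the last vertex with a neighbor in $X'$ seen before it is adjacent to $x$.
In both cases $xy\in E(\Gamma)$, contrary to the choice of $P_i$.
Therefore $(i,v)$ is a conflict, or $x$ is the only neighbor in $X'$ of some piece.
At most $db$ vertices $x$ are of the first kind, and at most $b+s$ are of the second.
We conclude that
\[
|X|/4\leq|X'|/2\leq(d+1)b+s=\Ot(n/k^2)=\Ot(n^{1/3}).\qedhere
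\]
\end{proof}

A \emph{trace} of a flow is a set $T\subseteq V(G)$ that contains every vertex at which the flow is heavy, and no vertex that it avoids.
The next lemma is an instance of the disambiguation theorem for partial concept classes~\cite{AHHM}.
We include its short proof.

\begin{lemma}\label{lem:traces}
There is a family $\T$ of $2^{\Ot(n^{1/3})}$ sets that contains a trace of every flow.
\end{lemma}
\begin{proof}
For a set $\Pi$ of flows, let $\sh(\Pi)$ be the number of sets it shatters.
If $\Pi$ is nonempty, then $1\leq\sh(\Pi)\leq2^M$ for some integer $M=\Ot(n^{1/3})$, by Lemma~\ref{lem:vc}.
Given a vertex $x$, let $\Pi_1$ consist of the flows of $\Pi$ that are heavy at $x$, and $\Pi_0$ of those that avoid $x$.
Neither $\Pi_0$ nor $\Pi_1$ shatters a set containing $x$.
If both shatter $X$, then $\Pi$ shatters $X\cup\{x\}$.
Hence $\sh(\Pi)\geq\sh(\Pi_0)+\sh(\Pi_1)$.

Given a flow $\pi$, we scan the vertices in order and assign a bit to each.
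We maintain a set $\Pi$ containing $\pi$, initially the set of all flows.
At vertex $x$, let $i\in\{0,1\}$ maximize $\sh(\Pi_i)$, with ties broken in favor of $0$.
If $\pi\in\Pi_{1-i}$, assign $1-i$ to $x$ and replace $\Pi$ by $\Pi_{1-i}$.
Otherwise, assign $i$ to $x$ and leave $\Pi$ unchanged.
The vertices assigned $1$ form a trace of $\pi$.
Each replacement divides $\sh(\Pi)$ by at least two, so there are at most $M$ replacements.
The trace is determined by the vertices at which they occur.
Thus at most $(n+1)^M$ traces arise.
\end{proof}

\section{Eliminating traces}\label{sec:halving}

For $U\subseteq V(G)$, let $\T(U)$ consist of the members of $\T$ that are traces of flows supported by $U$.
This family can only shrink when $U$ does, and it is empty exactly when $U$ supports no flow.

\begin{lemma}\label{lem:halving}
If $\T(U)$ is nonempty, there is a vertex $x\in U$ with $|\T(U\setminus N[x])|\leq(1-\varepsilon/2)\,|\T(U)|$.
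\end{lemma}
\begin{proof}
For each $T\in\T(U)$, choose a flow $\pi_T$ supported by $U$ with trace $T$.
Apply Lemma~\ref{lem:heavy} to the average of these flows, and let $x$ be the resulting vertex.
Then $\pi_T$ is heavy at $x$ for at least an $\varepsilon/2$ fraction of the sets $T$, and all these sets contain $x$.
On the other hand, every flow supported by $U\setminus N[x]$ avoids $x$.
So no member of $\T(U\setminus N[x])$ contains $x$.
\end{proof}

This gives the second main result.

\begin{reptheorem}{thm:algo}
For every $t$ and every planar graph $H$, \mwis can be solved in time $2^{\Ot(n^{1/3})}$ on $n$-vertex graphs with no $K_{t,t}$ subgraph and no $H$ induced minor.
\end{reptheorem}
\begin{proof}
Let $\beta(n)$ be the largest branching depth of a graph of the class with at most $n$ vertices.
By Lemma~\ref{lem:brute}, it suffices to show that $\beta(n)=\Ot(n^{1/3})$.

Let $G$ be as in Section~\ref{sec:flows}.
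By Lemmas~\ref{lem:noflow} and~\ref{lem:monotone}, there is a number $B=\beta(n/2)+O(k\log n)$ such that $\bd(G[U])\leq B$ whenever $\T(U)$ is empty.
We claim that, for every integer $j\geq0$,
\[
|\T(U)|<(1-\varepsilon/2)^{-j}\quad\Longrightarrow\quad\bd(G[U])\leq B+j.
\]
We argue by induction on $|U|$.
We may assume that $\T(U)$ is nonempty, so that $j\geq1$.
Let $x$ be given by Lemma~\ref{lem:halving}.
By the induction hypothesis, $\bd(G[U\setminus\{x\}])\leq B+j$ and $\bd(G[U\setminus N[x]])\leq B+j-1$.
The claim now follows from Lemma~\ref{lem:monotone}.

By Lemma~\ref{lem:traces}, the claim applies to $U=V(G)$ with $j=O(1+\varepsilon^{-1}\log(1+|\T|))=\Ot(n^{1/3})$.
Therefore $\beta(n)\leq\beta(n/2)+\Ot(n^{1/3})$, which gives $\beta(n)=\Ot(n^{1/3})$.
\end{proof}

\end{document}
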